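\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[top=2.5cm, bottom=2.5cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SL}{\mathrm{SL}(m,\mathbb{R})}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Markov-dependent matrices under an $L^2$ gap]
{Simplicity of the Lyapunov spectrum for non-stationary Markov-dependent matrices under an $L^2$ gap}
\author{Claude}
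\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n=g_n\ldots g_1$, where $g_j=\mathfrak g_j(\xi_j)$ are unimodular or symplectic matrices driven by a non-stationary Markov chain. The chain is only assumed to contract $L^2$ functions of mean zero. Such a chain need not have any regeneration structure, and two of its states may determine the whole path between them. Under a uniform Zariski density condition, and without moment assumptions, we prove that all ratios of consecutive singular values of $S_n$ grow exponentially. This extends the Goldsheid--Margulis theorem. Under a logarithmic moment of order $p>2$, the logarithm of each singular value obeys the strong law and the central limit theorem, with variance of order $n$. As an application, we prove exponential dynamical localization at all energies, on strips of any width, for bounded non-degenerate potentials driven by a chain which contracts at every step.
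\end{abstract}

\maketitle

\section{Introduction}
For matrices $g_n\in\SL$, put
\[
S_n=g_n\ldots g_1
\]
and denote the singular values of a matrix by $\sigma_1\ge\dots\ge\sigma_m$. Furstenberg's theorem \cite{F} concerns $\sigma_1(S_n)$. The remaining singular values are the subject of the following classical result.

\begin{theorem}[Guivarc'h--Raugi \cite{GR}, Goldsheid--Margulis \cite{GM}]\label{ThmGM}
Let the $g_n$ be independent and identically distributed, with $\E\ln\|g_1\|<\infty$. If the support of their distribution generates a Zariski dense subgroup of $\SL$, then with probability $1$
\[
\lim_{n\to\infty}\frac1n\ln\frac{\sigma_k(S_n)}{\sigma_{k+1}(S_n)}>0,\qquad 1\le k<m.
\]
\end{theorem}

Building on Virtser's work \cite{V}, Goldsheid \cite{G} extended Furstenberg's theorem to matrices $g_n=\mathfrak g_n(\xi_n)$ driven by a non-stationary Markov chain. His assumption on the chain is $\|K_n^0\|\le c<1$, where $K_n^0$ is the transition operator on $L^2$ functions of mean zero. His conclusion is that $\sigma_1(S_n)$ grows exponentially.

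We prove Theorem \ref{ThmGM} and its main companions under the same assumption on the chain.
\begin{itemize}
\item All ratios $\sigma_k/\sigma_{k+1}$ grow exponentially outside an event of exponentially small probability, and the singular flags converge. No moments are needed.
\item With a logarithmic moment of order $p>2$, each $\ln\sigma_k(S_n)$ satisfies the strong law and a non-degenerate central limit theorem.
\item Schr\"odinger operators on strips with bounded non-degenerate potentials driven by the chain are dynamically localized at all energies.
\end{itemize}
For these chains our algebraic hypothesis involves only the distributions of the individual matrices. The matrix theorems also hold when the contraction takes several steps, that is, for all $\rho$-mixing chains. In that case the algebraic hypothesis must involve the chain.

The difficulty is that an $L^2$ gap supplies no independent randomness. There are chains with $\|K_n^0\|\le c<1$ for which any two states determine all the states between them (section \ref{SecDet}). A factor of $S_n$ then cannot be resampled with the others kept fixed, and the chain cannot be cut into independent pieces.

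Our proof has three steps. First, a long product is unlikely to satisfy a non-trivial polynomial equation, even if the coefficients are bilinear in data taken from its past and data taken from its future. Second, if the singular values did not separate, there would be such an equation. Third, a counting argument turns divergence of the gaps into linear growth. It conditions either on the past or on the future, but never on both.

\subsection{Motivation}
Three problems are named in \cite{G} as reasons for studying these products: how much of the stationary theory survives a deterministic perturbation, localization for non-stationary potentials, and distinctness of Lyapunov exponents. Each needs more than a lower bound for the norm. On a strip of width $W$, for example, localization is governed by the $W$-th singular value of a $2W\times2W$ matrix.

\subsection{Some history}
For the i.i.d.\ theory see \cite{BQ}, and for i.i.d.\ potentials on strips see \cite{KLS}. Simplicity and limit theorems for stationary Markov products were obtained under stronger mixing assumptions by Bougerol \cite{Bo} and Guivarc'h \cite{Gu}. Other stationary settings are treated by Kifer \cite{K} and by Bader and Furman \cite{BF}. The latter also compare structures determined by the past with structures determined by the future.

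For independent, non-identically distributed matrices, Gorodetski and Kleptsyn proved a law of large numbers for $\ln\|S_n\|$ \cite{GK1} and localization on the line \cite{GK2}. With Monakov they proved the central limit theorem for $m=2$ \cite{GKM}. Hafouta \cite{H} obtains limit theorems in higher dimension, with projective contraction as a hypothesis. Gaps between all singular values are proved in \cite{AFGQ,BDQ} for deterministic sequences perturbed by independent absolutely continuous noise. Pastur and Shamis \cite{PS} recently proved dynamical localization under the condition $\|K^0\|<1$, for stationary chains and on the line. Theorem \ref{ThmLoc} removes both restrictions.

For $m>2$ our algebraic hypothesis is stronger than those of \cite{G,GK1}, whose conclusions concern only $\sigma_1$. Unlike the constants in \cite{BDQ}, ours are not explicit.

Several tools are borrowed. Squaring the weights of atoms and inducting on the dimension of a subspace come from the independent case treated in \cite{GK1}. The martingale in section \ref{SecDiv} is that of Furstenberg and \cite{GR}. Aligned blocks, as a way of avoiding moment conditions, come from the pivoting technique of Gou\"ezel \cite{Gou}, which P\'eneau \cite{P} developed for i.i.d.\ matrices. The count in section \ref{SecCount} replaces the resampling of pivots.

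\subsection{Organization of the paper}
The results are stated in section \ref{SecMR} and applied in section \ref{SecAppl}. Section \ref{SecEsc} contains the estimate on polynomial equations. Theorems \ref{Thm1} and \ref{Thm3} are proved in section \ref{SecGap}, and Theorem \ref{Thm2} in section \ref{SecCLT}. Two auxiliary lemmas are proved in the Appendix.

\subsection{Some notation and conventions}
Norms of matrices are Euclidean operator norms, $A^T$ is the transpose of $A$, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. $\Prob(Z)$ is the space of probability measures on $Z$ with the weak topology. Points of the projective space $\mathbf P(V)$ are represented by unit vectors. The positive constants $C$ and $a$ may change from line to line.

\section{Main results}\label{SecMR}
\subsection{The setup}
\subsubsection{The Markov chain}
Let $(\xi_n)$ be a Markov chain on a standard Borel space, indexed by $n\ge1$ or by any other interval of $\mathbb Z$. Let $\mu_n$ be the distribution of $\xi_n$. The operator $K_n^0$ sends a function $f\in L^2(\mu_{n+1})$ of mean zero to $\E(f(\xi_{n+1})\,|\,\xi_n=\cdot\,)\in L^2(\mu_n)$. The past and the future at time $t$ are
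\[
\cP_t=\sigma(\xi_n:n\le t),\qquad \cF_t=\sigma(\xi_n:n>t).
\]

\subsubsection{The matrices}
Throughout, $G$ is either $\SL$, $m\ge2$, or the group $\mathrm{Sp}(m,\R)$ of symplectic $m\times m$ matrices. We set $g_n=\mathfrak g_n(\xi_n)$, where the $\mathfrak g_n$ are measurable $G$-valued functions. The distribution of $g_n$ is $\nu_n$, and
\[
S_{s,t}=g_t\ldots g_{s+1},\qquad S_n=S_{0,n}.
\]
As in \cite{G}, $G_\nu$ is the closed group generated by the elements $gh^{-1}$ with $g,h\in\supp\nu$.

Let $Z$ be the compact space of proper non-zero linear subspaces of the Lie algebra of $G$. The group $G$ acts on $Z$ by conjugation. Fix a metric $\dist$ for the topology of $\Prob(Z)$.

Let $V_k\subset\wedge^k\R^m$ be the span of the $G$-orbit of $e_1\wedge\dots\wedge e_k$, and let $\rho_k$ be the action of $G$ on $V_k$. Here $0\le k\le m$ for $\SL$ and $0\le k\le m/2$ for $\mathrm{Sp}(m,\R)$. These representations are irreducible and $\|\rho_k(g)\|=\sigma_1(g)\cdots\sigma_k(g)$. For $0<k<m$, the two largest singular values of $\rho_k(g)$ have ratio $\sigma_k(g)/\sigma_{k+1}(g)$. In the symplectic case $\sigma_{m+1-k}=\sigma_k^{-1}$, and the statements below for $k>m/2$ follow from those for $k\le m/2$.

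\subsection{Main results}
We make three assumptions.

\smallskip
I. There are $c\in(0,1)$ and $r\ge1$ such that $\|K_n^0\cdots K_{n+r-1}^0\|\le c$ for all $n$.

\smallskip
II. All $\nu_n$ lie in a weakly compact set $M\subset\Prob(G)$.

\smallskip
III. There are $l\ge1$ and $\delta_0>0$ such that, for every $n$ and all measurable $\Prob(Z)$-valued functions $\kappa_n,\dots,\kappa_{n+l}$,
\begin{equation}\label{III}
\sum_{t=n+1}^{n+l}\E\,\dist\big(g_t\kappa_{t-1}(\xi_{t-1}),\,\kappa_t(\xi_t)\big)\ge\delta_0.
\end{equation}

Assumption III excludes almost invariant fields of measures. In the case $r=1$ considered in \cite{G}, it follows from Zariski density.

\begin{proposition}\label{PropZ}
Suppose that {\rm I} holds with $r=1$ and that {\rm II} holds. Suppose also that, for some $l$, the group $G_{\nu^l*\dots*\nu^1}$ is Zariski dense in $G$ for all $\nu^1,\dots,\nu^l\in M$. Then {\rm III} holds.
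\end{proposition}

The convolution here is that of independent matrices, so the condition does not involve the transition probabilities.

\begin{theorem}\label{Thm1}
Under {\rm I--III} there are $\lambda>0$ and $C$ such that, for all $s<t$ and $1\le k<m$,
\begin{equation}\label{Gap}
\PP\left(\frac{\sigma_k(S_{s,t})}{\sigma_{k+1}(S_{s,t})}\le e^{\lambda(t-s)}\right)\le Ce^{-\lambda(t-s)}.
\end{equation}
With probability $1$,
\[
\liminf_{n\to\infty}\frac1n\ln\frac{\sigma_k(S_n)}{\sigma_{k+1}(S_n)}\ge\lambda,
\]
and the span of the first $k$ right singular vectors of $S_n$ converges exponentially fast.
\end{theorem}

\begin{theorem}\label{Thm2}
Assume {\rm I--III} and $\sup_n\E(\ln\|g_n\|)^p<\infty$ for some $p>2$. Let $1\le k\le m$ and $X_n=\ln\sigma_k(S_n)-\E\ln\sigma_k(S_n)$. Then $X_n/n\to0$ with probability $1$,
\[
C^{-1}n\le\Var X_n\le Cn\quad\text{for all large }n,
\]
and $X_n/\sqrt{\Var X_n}$ converges in distribution to the standard normal law.
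\end{theorem}

\begin{theorem}\label{Thm3}
Assume {\rm I--III} and that the $g_n$ are uniformly bounded. For every $\eta>0$ there are $C,a>0$ such that, for $0<k<m$ with $V_k$ defined and for all $s<t$,
\[
\PP\big(|\langle w,\rho_k(S_{s,t})v\rangle|\le e^{-\eta(t-s)}\|\rho_k(S_{s,t})\|\big)\le Ce^{-a(t-s)}.
\]
Here $v,w\in V_k$ are any random unit vectors such that $v$ is $\cP_s$-measurable and $w$ is $\cF_t$-measurable.
\end{theorem}

The constants depend on the chain only through $c,r,M,l,\delta_0$ and the stated bounds.

\smallskip\noindent\textbf{Remarks.}
\begin{enumerate}
\item[1.] Assumption I holds for uniformly elliptic chains and for chains formed by finite windows of an independent sequence. By the Markov property it implies
\begin{equation}\label{Cor}
|\Cov(f,h)|\le c^{\lfloor n/r\rfloor}\sqrt{\Var f\,\Var h},\qquad f\in L^2(\cP_t),\ h\in L^2(\cF_{t+n-1}).
\end{equation}
\item[2.] In the stationary case, III says exactly that no measurable $\kappa$ satisfies $g_2\kappa(\xi_1)=\kappa(\xi_2)$ almost surely. This is a condition of the kind used in \cite{L}. Indeed, if III fails, weak-$*$ limits give for every $l$ functions $\kappa_t$ for which the sum in \eqref{III} vanishes. A weak-$*$ limit point of their averages over $t$ is an invariant $\kappa$.
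\item[3.] For $r=2$, Zariski density of $G_{\nu_n}$ is not enough. Take bounded i.i.d.\ matrices $u_n$ and put $\xi_n=(u_{n-1},u_n)$, $g_n=u_nu_{n-1}^{-1}$. Then $S_n$ is bounded.
\end{enumerate}

\section{Some applications of the main results}\label{SecAppl}
\subsection{Anderson localization on a strip}
Let $(\xi_n)_{n\in\mathbb Z}$ satisfy I, and let $q_n=\mathfrak q_n(\xi_n)\in\R^W$ be uniformly bounded. Let $\Delta$ be the adjacency matrix of a connected graph on $W\ge1$ vertices. Consider the operator
\[
(H\psi)_n=\psi_{n+1}+\psi_{n-1}+(\Delta+\diag q_n)\psi_n
\]
on $\ell^2(\mathbb Z,\mathbb C^W)$. Its transfer matrices are
\begin{equation}\label{Transfer}
g_n=\begin{pmatrix}E-\Delta-\diag q_n&-I\\ I&0\end{pmatrix}\in G=\mathrm{Sp}(2W,\R).
\end{equation}
We write $f(H)(x,y)$ for the $W\times W$ blocks of $f(H)$.

\begin{theorem}\label{ThmLoc}
$\mathrm{(a)}$ Let $J$ be a bounded open interval such that the matrices \eqref{Transfer} satisfy {\rm III} for every $E\in\bar J$. Then
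\begin{equation}\label{DL}
\E\sup_{|f|\le\mathbf 1_J}\|f(H)(x,y)\|\le Ce^{-a|x-y|},
\end{equation}
where the supremum is over Borel functions. With probability $1$, the spectrum in $J$ is pure point and the eigenfunctions decay exponentially.

$\mathrm{(b)}$ If $r=1$ and the covariance matrices of the $q_n$ are at least $\delta I$ for some $\delta>0$, then {\rm III} holds for every $E$. The conclusions of $\mathrm{(a)}$ then hold on the whole spectrum.
\end{theorem}

\begin{proof}[Proof of $\mathrm{(b)}$]
Fix $E$. Let $M$ consist of the distributions of \eqref{Transfer} for all random vectors $q$ with the given bound and with covariance at least $\delta I$. This set is compact. We verify the condition of Proposition \ref{PropZ} with $l=3$, by a computation which follows \cite{GM}. Put
\[
u(A)=\begin{pmatrix}0&A\\0&0\end{pmatrix},\quad
u^-(A)=\begin{pmatrix}0&0\\A&0\end{pmatrix},\quad
d(A)=\begin{pmatrix}A&0\\0&-A^T\end{pmatrix},\quad
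T=\begin{pmatrix}-\Delta&-I\\I&0\end{pmatrix}.
\]
Let $D$ run over diagonal matrices and let $\mathcal U=\{\exp u(D)\}$. The matrices \eqref{Transfer} lie in $\mathcal UT$.

Let $L$ be the Zariski closure of $G_{\nu^3*\nu^2*\nu^1}$. Differences of points in the support of $q$ span $\R^W$. Varying only the third factor, then only the second, then only the first, we find in turn that $L$ contains $\mathcal U$, $T\mathcal UT^{-1}$ and $T^2\mathcal UT^{-2}$. Hence the Lie algebra of $T^{-1}LT$ contains
\[
u^-(D),\qquad u(D),\qquad \begin{pmatrix}-\Delta D&-\Delta D\Delta\\ D&D\Delta\end{pmatrix}.
\]
It contains $d(D)=[u(D),u^-(I)]$. Being invariant under $\mathrm{ad}\,d(I)$, it also contains $d(\Delta D)$. For matrix units $e_{ij}$ with $i\ne j$ we have $[d(e_{ii}),d(\Delta e_{jj})]=\Delta_{ij}d(e_{ij})$. Since the graph is connected, we obtain all $d(A)$. Their brackets with $u(I)$ and $u^-(I)$ give the rest of the symplectic Lie algebra. Thus $L=G$.
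\end{proof}

\begin{proof}[Proof of $\mathrm{(a)}$]
If \eqref{III} holds at $E$, it holds with $\delta_0/2$ at nearby energies. So the constants can be chosen uniformly on $\bar J$.

\textit{Step 1: one box.} Let $\mathcal G$ be the Green function at energy $E$ of the restriction of $H$ to $[x-n,x+n]$. Let $F=S_{x-n-1,x}(\R^W\oplus0)$, which is a $\cP_x$-measurable subspace. Let $R:F\to\R^W$ be the first component of $S=S_{x,x+n}$. Then $|\det R|=|\langle w,\rho_W(S)v\rangle|$, where $v,w\in V_W$ are unit vectors representing $F$ and $\R^W\oplus0$.

Apply Theorem \ref{Thm3} with $\eta=\lambda/4$ and Theorem \ref{Thm1} with $k=W$. Since $\sigma_{W+1}=\sigma_W^{-1}$, with probability at least $1-Ce^{-an}$ the map $R$ is invertible and
\[
\|R^{-1}\|=\frac{\|\wedge^{W-1}R\|}{|\det R|}\le\frac{e^{\lambda n/4}}{\sigma_W(S)}\le e^{-\lambda n/4}.
\]
In this case $E$ is not an eigenvalue in the box. The function $\psi_y=\mathcal G(y,x+n)\zeta$ solves the eigenvalue equation with $\psi_{x-n-1}=0$ and $\psi_{x+n+1}=-\zeta$. Hence $(\psi_{x+1},\psi_x)=-R^{-1}\zeta$, and $\|\mathcal G(x,x+n)\|\le e^{-\lambda n/4}$.

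The same estimate holds for $\mathcal G(x,x-n)$. Indeed, I--III survive time reversal combined with transposition (section \ref{SecAdm}), and $g_n^T$ is the conjugate of $g_n$ by $\diag(I,-I)$.

Let $\Sigma_x$ be the set of $E\in\bar J$ which are eigenvalues in the box or satisfy
\[
\|\mathcal G(x,x-n)\|_{HS}^2+\|\mathcal G(x,x+n)\|_{HS}^2\ge e^{-\lambda n/4}.
\]
We have shown that $\PP(E\in\Sigma_x)\le Ce^{-an}$ for each $E$. The left side above is a rational function of $E$ of degree at most $Cn$ which vanishes at infinity. So $\Sigma_x$ is a union of at most $Cn$ closed intervals.

\textit{Step 2: two boxes.} Let $n=\lfloor|x-y|/3\rfloor$. If $\Sigma_x$ meets $\Sigma_y$, then an endpoint of one of these sets lies in the other. Let $e$ be the $i$-th endpoint of $\Sigma_x$, or $\min\bar J$ if there is no such endpoint. Cut $\bar J$ at the quantiles of $e$ into at most $2K+1$ cells $Q$, each of which is a point or an interval with $\PP(e\in Q)\le1/K$. Choose a point $E_Q$ in each cell.

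If $e\in Q\cap\Sigma_y$, then either $E_Q\in\Sigma_y$, or $Q$ is an interval containing an endpoint of $\Sigma_y$. Both of these events depend only on the box around $y$. Applying \eqref{Cor} in each cell, we get
\[
\PP(e\in\Sigma_y)\le Ce^{-an}+Cn/K+(2K+1)c^{\lfloor n/r\rfloor}.
\]
Take $K=\lceil c^{-n/(2r)}\rceil$, sum over $i$, and exchange $x$ and $y$. This gives $\PP(\Sigma_x\cap\Sigma_y\ne\emptyset)\le Ce^{-an}$.

\textit{Step 3.} We conclude by a standard argument (compare \cite{GeK}). Let $\psi^j$ be the orthonormal eigenvectors, with eigenvalues in $J$, of the restriction of $H$ to a large finite interval. If the eigenvalue of $\psi^j$ is not in $\Sigma_x$, then
\[
\|\psi_x^j\|\le e^{-\lambda n/8}\big(\|\psi^j_{x-n-1}\|+\|\psi^j_{x+n+1}\|\big),
\]
and similarly for $y$. Also $\sum_j\|\psi_z^j\|^2\le W$ for every $z$. By the Cauchy--Schwarz inequality, $\sum_j\|\psi_x^j\|\|\psi_y^j\|$ is at most $4We^{-\lambda n/8}$ when $\Sigma_x\cap\Sigma_y=\emptyset$, and it is always at most $W$.

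The finite-volume spectral measures converge weakly, and total variation on the open set $J$ is lower semicontinuous. This proves \eqref{DL}. Consequently, with probability $1$, the supremum in \eqref{DL} decays exponentially in $x$ for every $y$. The RAGE theorem gives pure point spectrum. Taking $f=\mathbf 1_{\{E\}}$ gives the decay of eigenfunctions, since eigenspaces have dimension at most $2W$.
\end{proof}

\subsection{Perturbations of random products}
Suppose that the conditions of Proposition \ref{PropZ} hold with $l=1$, and let $(a_n)$ be a bounded non-random sequence in $G$. Since $G_{a\nu}=aG_\nu a^{-1}$, the same conditions hold for the matrices $a_ng_n$. Thus our theorems apply to the perturbed products $a_ng_n\ldots a_1g_1$ considered in \cite{G}.

Boundedness cannot be dropped. Let the $g_n$ be independent and uniform on $\{I,\,I+e_{13},\,I+e_{23},\,I+e_{31},\,I+e_{32}\}$, so that $G_\nu=\mathrm{SL}(3,\mathbb Z)$. Let $a_n=\diag(10^n,10^n,10^{-2n})$. After division by $\prod_{j\le n}10^j$, the third row of the perturbed product has norm at most $2\cdot10^{-3n}$. The first two rows therefore change by less than $0.01$ in total after the first step, and $\sigma_1/\sigma_2$ stays bounded.

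\subsection{A chain whose endpoints determine its path}\label{SecDet}
Let the free group $F_3$ act by shifts on $\{0,1\}^{F_3}$ with the uniform product measure. Obtain $\xi_{n+1}$ from $\xi_n$ by applying one of the three free generators, chosen at random. On functions of mean zero the action is a multiple of the regular representation, so $\|K_n^0\|=2\sqrt2/3$ \cite{AO}. The action is essentially free, so $\xi_s$ and $\xi_t$ determine all the intermediate states.

Identify the phase space with $[0,1]^W$ carrying Lebesgue measure, and put $q_n=\xi_n+b_n$ for any bounded sequence $(b_n)$. Any two values of this potential determine all values between them, and Theorem \ref{ThmLoc} still gives localization at all energies.

\section{Polynomial equations with coefficients from the past and the future}\label{SecEsc}
\subsection{Admissible chains}\label{SecAdm}
Fix $c,r,M,l,\delta_0$. A chain on an interval of $\mathbb Z$, together with its matrices, is \emph{admissible} if I--III hold whenever the times involved lie in this interval. All estimates below are uniform over admissible chains.

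The reversed chain with the matrices $g_t^T$ also satisfies I--III, with constants depending only on the original ones. For I this follows by taking adjoints, and II is clear. For III, suppose that $g_t^T\kappa'_{t+1}$ is close in probability to $\kappa_t'$, where $\kappa'_t$ is a function of $\xi_t$. The involution $A\mapsto-A^T$ of the Lie algebra turns $\kappa_t'$ into $\kappa_t''$ with $g_t^{-1}\kappa''_{t+1}$ close to $\kappa''_t$. By tightness of $M$, the functions $\kappa_t=g_t\kappa_t''$ then make the sum in \eqref{III} small. So every estimate has a time-reversed version, and we choose constants which serve both.

Random variables $\alpha,\beta$ are \emph{boundary data} for $(s,t]$ if $(\alpha,\xi_{s+1},\dots,\xi_t,\beta)$ is a Markov chain. No contraction is required at the two ends. For example, $\alpha$ may be any $\cP_s$-measurable variable and $\beta$ any $\cF_t$-measurable one. The next two lemmas are proved in the Appendix.

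\begin{lemma}\label{LemComp}
Consider admissible chains on finite intervals which increase to an interval $\mathcal I$. Along a subsequence, the finite-dimensional distributions of their matrices converge to those of an admissible chain on $\mathcal I$. If $\mathcal I$ is finite, boundary data with values in fixed compact metric spaces can be included.
\end{lemma}

\begin{lemma}[Furstenberg]\label{LemF}
A Zariski dense subgroup of $G$ preserves no probability measure on $Z$.
\end{lemma}

We shall also use the following elementary fact. If the correlation of $f$ and $h$ is at most $c$, then
\begin{equation}\label{Rigid}
\E(f-h)^2\ge(1-c^2)\Var f.
\end{equation}

\begin{proof}[Proof of Proposition \ref{PropZ}]
Suppose that \eqref{III}, with $l+1$ in place of $l$, fails for every $\delta_0$. Shifting time and using tightness, we get a sequence of chains and functions for which
\[
\dist\big(\kappa_{t-1}(\xi_{t-1}),\,g_t^{-1}\kappa_t(\xi_t)\big)\to0\quad\text{in probability},\qquad 1\le t\le l+1.
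\]
The second measure is a function of $\xi_t$. Apply \eqref{Rigid} to the integrals of a continuous function against the two measures. It follows that, along a subsequence, $\kappa_t(\xi_t)$ converges in probability to a non-random $\kappa^t$ for $0\le t\le l$. We may assume that $\nu_t\to\nu^t\in M$. Then $g\kappa^{t-1}=\kappa^t$ for all $g\in\supp\nu^t$ and $1\le t\le l$. Hence $G_{\nu^l*\dots*\nu^1}$ preserves $\kappa^l$, contrary to Lemma \ref{LemF}.
\end{proof}

\subsection{Exact equations}
Let $V$ be a finite-dimensional rational representation of $G$, not necessarily irreducible, with a Euclidean structure. Let $Y$ be the set of linear subspaces of $V$ which are not $G$-invariant.

There is a Borel map $y\mapsto\kappa_y$ from $Y$ to $\Prob(Z)$ with $\kappa_{gy}=g\kappa_y$. Indeed, the stabilizer of $y$ is a proper algebraic subgroup of the connected group $G$. If its Lie algebra is non-zero, let $\kappa_y$ be the Dirac mass at this Lie algebra. Otherwise the stabilizer is finite. The orbit relation is semi-algebraic, so we can choose a representative $y_0$ of each orbit in a Borel way. Fix $z\in Z$, and let $\kappa_y$ be the average of $\delta_{hz}$ over the finite set $\{h:hy_0=y\}$.

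\begin{lemma}\label{LemAtoms}
There is a sequence $b_n\to0$ with the following property. Let $U$ be a random subspace of $V$ such that $(\xi_s,\dots,\xi_t,U)$ is a Markov chain. Let $U',U''$ be conditionally independent copies of $S_{s,t}^{-1}U$ given $\xi_s$. Then $\PP(U'=U''\in Y)\le b_{t-s}$.
\end{lemma}

\begin{proof}
For finite signed measures on $Y$, put
\[
\langle\chi,\chi'\rangle=\int\chi(\{y\})\,\chi'(dy)=\sum_y\chi(\{y\})\chi'(\{y\}),\qquad|\chi|^2=\langle\chi,\chi\rangle.
\]
This form is non-negative and $G$-invariant. By the first expression, it commutes with conditional expectation in one argument when the other is measurable with respect to the conditioning.

Let $\chi_i$ be the restriction to $Y$ of the conditional distribution of $S_{i,t}^{-1}U$ given $\xi_i$, and let $a_i=\E|\chi_i|^2\le1$. We must bound $a_s$. The Markov property gives $\chi_{i-1}=\E(g_i^{-1}\chi_i\,|\,\xi_{i-1})$, and therefore
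\begin{equation}\label{Incr}
\E|\chi_{i-1}-g_i^{-1}\chi_i|^2=a_i-a_{i-1}.
\end{equation}

Suppose that $a_s\ge b>0$ for a sequence of chains with $t-s\to\infty$. We can find intervals $[n,n+l+r]\subset[s,t]$ on which the sum of the increments \eqref{Incr} tends to $0$. On such an interval, all the variables $|\chi_i|$ differ from $|\chi_n|$ by $o(1)$ in $L^2$. Applying \eqref{Rigid} to $|\chi_n|$ and $|\chi_{n+r}|$, we get $\Var|\chi_n|\to0$. So, with probability tending to $1$, all these variables exceed $\sqrt b/2$.

For $|\chi|>0$, define
\[
\kappa(\chi)=|\chi|^{-2}\sum_y\chi(\{y\})^2\kappa_y\in\Prob(Z),
\]
and let $\kappa(\chi)$ be a fixed measure when $|\chi|=0$. On $\{|\chi|>0\}$ this map is equivariant. By the Cauchy--Schwarz inequality, the total variation norm of $\kappa(\chi)-\kappa(\chi')$ is at most $4|\chi-\chi'|/|\chi|$ there. Hence the sum in \eqref{III} tends to $0$ for the functions $\kappa_i=\kappa(\chi_i)$. This contradicts III.
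\end{proof}

\begin{lemma}\label{LemExact}
Let a vector $v\in V$ and a subspace $U\subset V$ be boundary data for $(s,s+n]$. Then, uniformly in the chain and in these data,
\[
\PP(S_{s,s+n}v\in U,\ Gv\not\subset U)\to0\quad\text{as }n\to\infty.
\]
\end{lemma}

\begin{proof}
Take $s=0$. Let $p_d(n)$ be the supremum of these probabilities over all chains and data with $\dim U\le d$. Then $p_0=0$.

Put $j=\lfloor n/2\rfloor$. Let $U',U''$ be conditionally independent copies of $S_{j,n}^{-1}U$ given $(v,\xi_1,\dots,\xi_j)$. Their conditional distribution depends only on $\xi_j$. By Jensen's inequality, the square of the probability in question is at most
\[
\PP(S_jv\in U'\cap U'',\ Gv\not\subset U',\ Gv\not\subset U'').
\]
On this event $U'$ is not invariant. So the part where $U'=U''$ has probability at most $b_{n-j}$.

Let $\tilde U=U'\cap U''$ if $U'\ne U''$, and let $\tilde U=0$ otherwise. Then $\dim\tilde U\le d-1$, and $v,\tilde U$ are boundary data for $(0,j]$. Therefore $p_d(n)^2\le b_{n-j}+p_{d-1}(j)$. Induction on $d$ finishes the proof.
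\end{proof}

\subsection{Approximate equations}
The following proposition is our main technical result.

\begin{proposition}\label{PropEsc}
Let $\mathcal A,\mathcal B$ be compact metric spaces, and let $v:\mathcal A\to V$ and $w:\mathcal B\to V$ be continuous. Suppose that none of the functions
\[
\Phi_{\alpha,\beta}(h)=\langle w(\beta),hv(\alpha)\rangle,\qquad\alpha\in\mathcal A,\ \beta\in\mathcal B,
\]
vanishes identically on $G$. Then for every $\delta>0$ there are $n$ and $\eps>0$ such that
\[
\PP\big(|\Phi_{\alpha,\beta}(S_{s,s+n})|\le\eps\big)\le\delta
\]
for all admissible chains and all boundary data $\alpha\in\mathcal A$, $\beta\in\mathcal B$ for $(s,s+n]$.
\end{proposition}

\begin{proof}
Choose $n$ so that the probability in Lemma \ref{LemExact} is always at most $\delta/2$. Suppose that no $\eps=1/i$ works, and pass to a limit by Lemma \ref{LemComp}. In the limit chain, each closed event $\{|\Phi_{\alpha,\beta}(S_{s,s+n})|\le\eps\}$ with $\eps>0$ has probability at least $\delta$. The same is then true for $\eps=0$. This contradicts Lemma \ref{LemExact} with $U=w(\beta)^\perp$.
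\end{proof}

To check that $\Phi_{\alpha,\beta}\not\equiv0$, we use the following observation. Let $d\in G$ be diagonal with distinct positive entries, none equal to $1$. Let $A,B$ be non-zero operators on $V_k$. By irreducibility, for $(h',h'')$ in a Zariski open dense subset of $G\times G$,
\begin{equation}\label{Prox}
\|\rho_k(d)\|^{-n}\,B\rho_k(h'd^nh'')A\quad\text{converges to an operator of rank one.}
\end{equation}

\section{Proofs of Theorems \ref{Thm1} and \ref{Thm3}}\label{SecGap}
Fix $k$ with $0<k<m$ and put $V=V_k$. In this section we write $g$ for $\rho_k(g)$, and
\[
\gamma(g)=\ln\frac{\|g\|^2}{\|\wedge^2g\|}\ge0
\]
for the logarithm of the $k$-th ratio of singular values of the original matrix. Since $\|\wedge^2g\|$ is submultiplicative,
\begin{equation}\label{Super}
\gamma(BA)\ge\gamma(B)+\gamma(A)-2\ln\frac{\|B\|\|A\|}{\|BA\|},
\end{equation}
and similarly for three factors.

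\begin{lemma}\label{LemAlign}
For every $\delta>0$ there are $\eps>0$ and $n$ such that, if $t-s\ge n$ and $A$ is a non-zero $\cP_s$-measurable operator on $V$, then
\[
\PP\big(\|S_{s,t}A\|<\eps\|S_{s,t}\|\|A\|\big)\le\delta.
\]
\end{lemma}

\begin{proof}
Since $V$ is irreducible, Proposition \ref{PropEsc} applies to $\langle w,hv\rangle$, with $v$ and $w$ in the unit sphere. Take $n$ from that proposition for $\delta/2$. Put $h=S_{s,s+n}$ and $B=S_{s+n,t}$. Let $v$ be a top left singular vector of $A$, and let $w$ be a top right singular vector of $B$. These are boundary data, and
\[
\|BhA\|\ge\|B\|\|A\|\,|\langle w,hv\rangle|\ge\|Bh\|\|A\|\,|\langle w,hv\rangle|/\|h\|.
\]
By II, $\|h\|$ is bounded by a constant outside an event of probability $\delta/2$.
\end{proof}

\subsection{Divergence of the gap}\label{SecDiv}
Call $\pi\in\Prob(\mathbf P(V))$ \emph{spread} if the span $U$ of its support has dimension at least $2$ and $\pi$ gives no mass to proper subspaces of $U$. By Tyler's theorem \cite{T,DT}, there is then a unique positive definite operator $A=A(\pi)$ on $U$ with
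\begin{equation}\label{Tyler}
\tr A=1,\qquad\int\frac{xx^T}{\langle x,A^{-1}x\rangle}\,\pi(dx)=\frac A{\dim U}.
\end{equation}
Extend $A$ by zero on $U^\perp$. By uniqueness, $A(\pi)$ is a Borel function of $\pi$, and $A(g\pi)$ is proportional to $gA(\pi)g^T$. If $\pi$ is not spread, we put $A(\pi)=I/\dim V$.

\begin{proposition}\label{PropDiv}
For every $L$, $\PP(\gamma(S_{s,s+n})\le L)\to0$ as $n\to\infty$, uniformly over admissible chains.
\end{proposition}

\begin{proof}
\textit{Step 1: a limit chain.} Otherwise there are $\delta>0$ and chains on intervals $(-n_i,0]$, with $n_i\to\infty$, such that $\PP(\gamma(S_{-n_i,0})\le L)\ge4\delta$. By Lemma \ref{LemAlign} and \eqref{Super}, there are $L'$ and $n_0$ such that
\begin{equation}\label{Stuck}
\PP(\gamma(S_{-n,0})\le L')\ge2\delta
\end{equation}
for $n_0\le n\le n_i$. Lemma \ref{LemComp} gives an admissible chain on $(-\infty,0]$ satisfying \eqref{Stuck} for all $n\ge n_0$. From now on we work with this chain.

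\textit{Step 2: a martingale.} There are random measures $\pi_t\in\Prob(\mathbf P(V))$, with $\pi_t$ a function of $\xi_t$, such that
\[
\pi_t=g_t\,\E(\pi_{t-1}\,|\,\xi_t).
\]
To obtain them, start this recursion at time $-n$ and take a weak-$*$ limit point as $n\to\infty$. For fixed $t$, the measures $S_{-n,t}\pi_{-n}$ form a martingale in $n$. They converge almost surely to a $\cP_t$-measurable measure $\pi_t^\infty$, and $\pi_0^\infty=S_{t,0}\pi_t^\infty$.

Put $\omega(\pi,\eps)=\sup_{\|w\|=1}\pi\{x:|\langle w,x\rangle|<\eps\}$. We claim that
\[
\sup_t\E\,\omega(\pi_t,\eps)\to0\quad\text{as }\eps\to0.
\]
Given the chain, sample $v$ from $\pi_{t-n}$. The direction of $S_{t-n,t}v$ then has conditional distribution $\pi_t$ given $\xi_t$. Choose $w=w(\xi_t)$ nearly attaining the supremum. Then $v,w$ are boundary data for $(t-n,t]$, and the claim follows from Proposition \ref{PropEsc} and II.

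The function $\omega(\cdot,\eps)$ is lower semicontinuous. So, for suitable $\eps_j>0$, the set
\[
\mathcal N=\{\pi:\omega(\pi,\eps_j)\le1/j\text{ for all }j\}
\]
is compact and satisfies $\PP(\pi_t\in\mathcal N)\ge1-\delta$ for all $t$. Its elements give no mass to hyperplanes.

With probability at least $\delta$, there are infinitely many $n$ with $\gamma(S_{-n,0})\le L'$ and $\pi_{-n}\in\mathcal N$. Along a subsequence of these $n$, $S_{-n,0}/\|S_{-n,0}\|$ tends to an operator $P$ of rank at least $2$, and $\pi_{-n}\to\pi\in\mathcal N$. Then $\pi_0^\infty=P\pi$ is spread.

\textit{Step 3: an equation.} Let $A_t=A(\pi_t^\infty)$ and $\Theta=\tr A_0^2$. When $\pi_0^\infty$ is spread, $\Theta<1$ and $A_0$ is proportional to $S_{t,0}A_tS_{t,0}^T$ for every $t$. Choose $\eta,p_0>0$ such that the event
\[
\Omega_0=\{\pi_0^\infty\text{ is spread},\ \Theta\le1-\eta\}
\]
has probability at least $4p_0$.

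For non-negative operators $A,B$ of trace $1$ and for $\theta\in[0,1-\eta]$, put
\[
\Phi_{A,(B,\theta)}(h)=\tr\big((hAh^TB)^2\big)-\theta\big(\tr(hAh^TB)\big)^2.
\]
This family has the form required in Proposition \ref{PropEsc}, for the representation $V^{\otimes4}$ with $v(A)=A\otimes A$. Since $\theta<1$, \eqref{Prox} applied to $A^{1/2}$ and $B^{1/2}$ shows that none of these functions vanishes identically. Take $n$ and $\eps$ from Proposition \ref{PropEsc} for the probability $p_0$. Take $R$ such that $\PP(\|S_{t-n,t}\|>R)\le p_0$ for all $t$.

Since $\Theta$ is $\cP_0$-measurable, there are $N$ and a function $\theta\in[0,1-\eta]$ of $\xi_{-N+1},\dots,\xi_0$ such that
\[
\PP\big(|\theta-\min(\Theta,1-\eta)|>\eps R^{-4}\big)\le p_0.
\]
Put $h=S_{-N-n,-N}$ and $A=A_{-N-n}$, and let $B$ be $S_{-N,0}^TS_{-N,0}$ divided by its trace. Then $A$ and $(B,\theta)$ are boundary data for $(-N-n,-N]$. On $\Omega_0$,
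\[
|\Phi_{A,(B,\theta)}(h)|=|\Theta-\theta|\big(\tr(hAh^TB)\big)^2\le|\Theta-\theta|\,\|h\|^4.
\]
This is at most $\eps$ with probability at least $2p_0$, a contradiction.
\end{proof}

\subsection{Aligned blocks}
Given $\eps\in(0,1)$, we say that
\begin{itemize}
\item $h$ \emph{follows} $A$ if $\gamma(h)\ge\ln(12\eps^{-4})$ and $\|hA\|\ge\eps\|h\|\|A\|$;
\item $h$ \emph{precedes} $B$ if $\|Bh\|\ge\eps\|B\|\|h\|$.
\end{itemize}
If both hold, then
\begin{equation}\label{Triple}
\|BhA\|\ge\tfrac12\eps^2\|B\|\|h\|\|A\|.
\end{equation}
To see this, normalize the three operators and write $h=xy^T+h'$, with unit vectors $x,y$ and $\|h'\|=\vartheta\le\eps^4/12$. Then $\|Bx\|$ and $\|A^Ty\|$ are at least $\eps-\vartheta$. Hence $\|BhA\|\ge(\eps-\vartheta)^2-\vartheta\ge\eps^2/2$. For $A,B\in G$, \eqref{Super} now gives
\begin{equation}\label{Gain}
\gamma(BhA)\ge\gamma(A)+1.
\end{equation}

\begin{lemma}\label{LemBlocks}
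Let $\delta=2^{-12}$. There are $\eps$ and $\ell$ with the following property. Let $t_0<\dots<t_N$ satisfy $t_j-t_{j-1}\ge\ell$, and put $h_j=S_{t_{j-1},t_j}$. Let $A_j$ be $\cP_{t_{j-1}}$-measurable and $B_j$ be $\cF_{t_j}$-measurable non-zero operators. Then, for every $J\subset\{1,\dots,N\}$,
\begin{align*}
\PP(h_j\text{ fails to follow }A_j\text{ for every }j\in J)&\le\delta^{|J|},\\
\PP(h_j\text{ fails to precede }B_j\text{ for every }j\in J)&\le\delta^{|J|}.
\end{align*}
\end{lemma}

\begin{proof}
Put $\eta=\delta^2/8$ and
\[
f_j=\sup_{A\ne0}\PP(h_j\text{ fails to follow }A\,|\,\cP_{t_{j-1}}).
\]
Failure is an open condition on $A$, so the supremum may be taken over a countable dense set. Thus $f_j$ is a measurable function of $\xi_{t_{j-1}}$, and it is nearly attained by a measurable choice of $A$. Choose first $\eps$ by Lemma \ref{LemAlign}, and then $\ell$ by Proposition \ref{PropDiv}, so that $\E f_j\le\eta^2$ and $c^{\lfloor\ell/r\rfloor}\le\eta$. The event $D_j=\{f_j>\eta\}$ then has probability at most $\eta$.

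For $i<j$, consider the operator $\varphi\mapsto\mathbf 1_{D_i}\E(\mathbf 1_{D_j}\varphi\,|\,\xi_{t_{i-1}})$ on $L^2$ functions of $\xi_{t_{j-1}}$. Splitting off the mean and using \eqref{Cor}, we see that its norm is at most $2\eta$. Composing such operators gives
\[
\PP\Big(\bigcap_{j\in J'}D_j\Big)\le(2\eta)^{|J'|}\quad\text{for every }J'.
\]
On the other hand, successive conditioning on the past shows that, with probability at most $\eta^{|J''|}$, a failure occurs outside $D_j$ for every $j\in J''$.

There are $2^{|J|}$ decompositions $J=J'\sqcup J''$, and in each of them one part has at least $|J|/2$ elements. So the first probability is at most $2^{|J|}(2\eta)^{|J|/2}=\delta^{|J|}$. The second estimate is proved in the same way, conditioning on the future.
\end{proof}

These values of $\delta,\eps,\ell$ are fixed for the rest of the section.

\subsection{Proof of Theorem \ref{Thm1}}\label{SecCount}
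We may assume that $t-s\ge\ell$. Divide $(s,t]$ into $N=\lfloor(t-s)/\ell\rfloor$ blocks of length at least $\ell$. Put $F_j=h_j\ldots h_1$ and $\gamma_j=\gamma(F_j)$, with $F_0=I$. Let
\[
T(j)=\min\{T\in[j,N]:\gamma_T<\gamma_{j-1}+1\},
\]
with $T(j)=\infty$ if there is no such $T$. Partition $\{1,\dots,N\}$ into three sets. The set $J_0$ consists of those $j$ for which $h_j$ fails to follow $F_{j-1}$. The other indices belong to $J_1$ if $T(j)<\infty$, and to $J_2$ if $T(j)=\infty$.

\emph{The set $J_0$.} By Lemma \ref{LemBlocks}, $\PP(|J_0|\ge N/3)\le2^N\delta^{N/3}\le2^{-N}$.

\emph{The set $J_2$.} If $j\in J_2$, then $\gamma_T\ge\gamma_{j-1}+1$ for all $T\ge j$. Applying this to the elements of $J_2$ in increasing order gives $\gamma_N\ge|J_2|$.

\emph{The set $J_1$.} By \eqref{Gain}, for every $j\in J_1$,
\begin{equation}\label{Kill}
h_j\text{ fails to precede }h_{T(j)}\ldots h_{j+1},
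\end{equation}
where an empty product is $I$. The times $T(j)$ depend on the past, so Lemma \ref{LemBlocks} does not apply directly. We shall sum over their possible values.

Let $i<j\le T(i)$, with $i,j\in J_1$. Then $\gamma_{j-1}\ge\gamma_{i-1}+1>\gamma_{T(i)}$, and so $T(j)\le T(i)$. Thus $T(j)$ is the smallest value not less than $j$ in the multiset $\{T(i):i\in J_1,\ i\le j\}$. Going through $J_1$ in decreasing order, we can therefore recover $T|_{J_1}$ from $J_1$ and the multiset of all its values. It follows that the pair $(J_1,T|_{J_1})$ has at most
\[
2^N\binom{2N}N\le8^N
\]
possible values.

For each fixed value of this pair, the products in \eqref{Kill} are $\cF_{t_j}$-measurable. Lemma \ref{LemBlocks} now gives $\PP(|J_1|\ge N/3)\le8^N\delta^{N/3}=2^{-N}$.

Altogether $\PP(\gamma_N\le N/3)\le2^{1-N}$. This proves \eqref{Gap}, and the almost sure bound follows from the Borel--Cantelli lemma.

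It remains to prove convergence of the singular subspaces. Let $u_n$ be the top right singular direction of $S_n$ in $V$. It represents the span of the first $k$ right singular vectors in $\R^m$. Take $t_j=j\ell$ and $N=\lfloor n/\ell\rfloor$. By Lemma \ref{LemBlocks}, outside an event of probability $Ce^{-an}$ there is $j\in(N/2,N]$ such that $h_j$ follows $F_{j-1}$ and precedes both $S_{t_j,n}$ and $S_{t_j,n+1}$.

For such $j$, \eqref{Triple} gives $\|S_n\|\ge\frac12\eps^2\|S_{t_j,n}\|\|F_j\|$. Also $u_n=F_j^TS_{t_j,n}^Tx/\|S_n\|$ for a unit vector $x$. So the sine of the angle between $u_n$ and $u_{t_j}$ is at most $2\eps^{-2}e^{-\gamma(F_j)}$. The same holds for $u_{n+1}$. By \eqref{Gap} and the Borel--Cantelli lemma, the angle between $u_n$ and $u_{n+1}$ decays exponentially with probability $1$. \qed

\subsection{Proof of Theorem \ref{Thm3}}
We first prove an estimate which does not use boundedness. Let $A$ be $\cP_s$-measurable and $B$ be $\cF_t$-measurable, both non-zero. Put $t_j=s+j\ell$ and $N=\lfloor(t-s)/\ell\rfloor$. Let $\tau$ be the first $j\le N$ for which $h_j$ follows $F_{j-1}A$ and precedes $BS_{t_j,t}$. If there is no such $j$, put $\tau=N+1$. Lemma \ref{LemBlocks} gives
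\begin{equation}\label{Tau}
\PP(\tau>j)\le2^j\delta^{j/2}\le2^{-j}.
\end{equation}
If $\tau\le N$, then \eqref{Triple} gives
\begin{equation}\label{Loss}
\|BS_{s,t}A\|\ge\frac{\eps^2}2\,\frac{\|BS_{s,t}\|\,\|A\|}{\|F_{\tau-1}\|\,\|F_{\tau-1}^{-1}\|}.
\end{equation}

For bounded matrices the denominator is at most $e^{C\tau}$. Take $A=vv^T$ and $B=ww^T$. Outside an event of probability $Ce^{-a(t-s)}$, we obtain $|\langle w,S_{s,t}v\rangle|>e^{-\eta(t-s)/2}\|BS_{s,t}\|$. The time-reversed estimate, with $A=I$, gives $\|BS_{s,t}\|>e^{-\eta(t-s)/2}\|S_{s,t}\|$ outside another such event. \qed

\section{Proof of Theorem \ref{Thm2}}\label{SecCLT}
In this section admissibility includes the moment bound. Fix $q\in(2,p)$ and put
\[
X(s,t)=\ln\sigma_k(S_{s,t})-\E\ln\sigma_k(S_{s,t}).
\]
The notation $O_q(1)$ stands for a random variable whose $L^q$ norm is bounded uniformly.

\subsection{Almost additivity}
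Take $B=I$ in \eqref{Loss}, and use the trivial bound when $\tau=N+1$. For every non-zero $\cP_s$-measurable $A$, we get
\[
0\le\ln\frac{\|\rho_k(S_{s,t})\|\|A\|}{\|\rho_k(S_{s,t})A\|}\le C+C\sum_{s<i\le t}\mathbf 1_{\{\tau\ell\ge i-s\}}\ln\|g_i\|.
\]
By H\"older's inequality and \eqref{Tau}, the $L^q$ norms of the summands decay geometrically. Therefore
\begin{equation}\label{Defect}
\ln\|\rho_k(S_{s,t})A\|=\ln\|\rho_k(S_{s,t})\|+\ln\|A\|+O_q(1).
\end{equation}
This is trivially true for one-dimensional $V_k$ as well. Since $\sigma_k=\|\rho_k\|/\|\rho_{k-1}\|$, we have
\begin{equation}\label{Add}
X(s,u)=X(s,t)+X(t,u)+O_q(1),\qquad\|X(s,t)\|_q\le C(t-s).
\end{equation}

By \eqref{Cor} and interpolation with $L^\infty$, there is $n_1$ such that $\|\E(f\,|\,\cP_t)\|_q\le\frac12\|f\|_q$ for all centred functions $f$ of $\xi_{t+n_1}$. Fix $s<u$ and let
\[
\Lambda=\max_{s\le t\le u}\|\E(X(t,u)\,|\,\cP_t)\|_q.
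\]
The terms with $u-t\le n_1$ are bounded by \eqref{Add}. In the other terms, split $X(t,u)$ at $t+n_1$ and take $f=\E(X(t+n_1,u)\,|\,\cP_{t+n_1})$. This gives $\Lambda\le C+\Lambda/2$, so $\Lambda\le2C$.

Consequently the martingale $m_t=\E(X(s,u)\,|\,\cP_t)$ satisfies $m_s=O_q(1)$ and $m_{t'}-m_t=X(t,t')+O_q(1)$ for $s\le t<t'\le u$. Burkholder's inequality and orthogonality of increments yield
\begin{equation}\label{Var}
\|X(s,u)\|_q\le C\sqrt{u-s},\qquad
\|X(s,u)\|_2^2\ge\sum_j\big(\|X(t_{j-1},t_j)\|_2-C_0\big)_+^2
\end{equation}
for any $s\le t_0<t_1<\dots\le u$, with a uniform constant $C_0$.

\subsection{Divergence of the variance}
\begin{lemma}\label{LemVar}
$\|X(s,s+n)\|_2\to\infty$ as $n\to\infty$, uniformly over admissible chains.
\end{lemma}

\begin{proof}
Otherwise \eqref{Var}, Lemma \ref{LemComp} and Fatou's lemma give an admissible chain on $(-\infty,0]$ with $\|X(t,u)\|_2\le C$ for all $t<u\le0$.

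By Theorem \ref{Thm1} for the reversed chain, the top left singular direction of $\rho_k(S_{-n,t})$ converges as $n\to\infty$. Represent the limit by a $\cP_t$-measurable unit vector $x_t$. Since the gap diverges, $\rho_k(g_t)x_{t-1}$ is parallel to $x_t$. Define $y_t\in V_{k-1}$ in the same way. In a one-dimensional representation we take a constant unit vector. Then
\[
\Xi(t,u)=\ln\|\rho_k(S_{t,u})x_t\|-\ln\|\rho_{k-1}(S_{t,u})y_t\|
\]
is exactly additive. By \eqref{Defect}, its variance is bounded.

Take weak $L^2$ limits of $\Xi(-n,t)-\E\,\Xi(-n,t)$ along a diagonal subsequence. We obtain $\cP_t$-measurable variables $z_t$ with
\begin{equation}\label{Cob}
\|z_t\|_2\le C,\qquad z_0=z_t+\Xi(t,0)-\E\,\Xi(t,0).
\end{equation}
Choose $R$ with $\PP(|z_t|>R)\le1/5$ for all $t$, and consider
\[
\Phi_{\alpha,\beta}(h)=(1-\theta)e^{2z}\|B\rho_k(h)x\|^2-\theta\|B'\rho_{k-1}(h)y\|^2.
\]
Here $\alpha=(x,y,z)$ consists of two unit vectors and $z\in[-R,R]$, while $\beta=(B,B',\theta)$ consists of two operators of norm $1$ and $\theta\in[0,1]$. These functions have the form required in Proposition \ref{PropEsc}, for $V_k^{\otimes2}\oplus V_{k-1}^{\otimes2}$. Along a generic sequence as in \eqref{Prox}, the two norms have different exponential rates, because $\sigma_k(d)\ne1$. So no $\Phi_{\alpha,\beta}$ vanishes identically.

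Take $n,\eps$ from Proposition \ref{PropEsc} for the probability $1/5$. Take $R'$ with $\PP(\|\rho_{k-1}(S_{t-n,t})\|^2>R')\le1/5$ for all $t$. Choose $N$ and a function $\zeta$ of $\xi_{-N+1},\dots,\xi_0$ such that
\[
\PP\big(|e^{2(z_0-\zeta)}-1|>\eps/R'\big)\le1/5.
\]
Put $t=-N-n$, $h=S_{t,-N}$ and $\alpha=(x_t,y_t,z_t\mathbf 1_{\{|z_t|\le R\}})$. Let $B$ and $B'$ be $\rho_k(S_{-N,0})$ and $\rho_{k-1}(S_{-N,0})$ divided by their norms. Define $\theta$ by
\[
\frac\theta{1-\theta}=e^{2\zeta+2\E\,\Xi(t,0)}\,\sigma_k(S_{-N,0})^{-2}.
\]
Then $\alpha$ and $\beta$ are boundary data for $(t,-N]$. When $|z_t|\le R$, \eqref{Cob} gives
\[
\Phi_{\alpha,\beta}(h)=\theta\big(e^{2(z_0-\zeta)}-1\big)\|B'\rho_{k-1}(h)y_t\|^2.
\]
So $|\Phi_{\alpha,\beta}(h)|\le\eps$ with probability at least $2/5$, a contradiction.
\end{proof}

\subsection{End of the proof}
By Lemma \ref{LemVar}, $\|X(s,s+n_0)\|_2\ge C_0+1$ for some $n_0$ and all $s$. Now \eqref{Var} gives $\lfloor n/n_0\rfloor\le\Var X_n\le Cn$. It also gives $\PP(|X_n|>\eta n)\le C\eta^{-q}n^{-q/2}$. This is summable, and the strong law follows.

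For the central limit theorem, divide $(0,n]$ into $K=\lfloor n^{1/4}\rfloor$ nearly equal intervals, separated by gaps of length $\lceil\ln^2n\rceil$. Let $X^{(1)},\dots,X^{(K)}$ be the values of $X(\cdot,\cdot)$ on these intervals. By \eqref{Add},
\[
\Big\|X_n-\sum_jX^{(j)}\Big\|_2\le CK\ln^2n=o(\sqrt n).
\]
By \eqref{Cor}, the variance and the characteristic function of $\sum_jX^{(j)}$ differ by $o(1)$ from those of a sum of independent copies of the $X^{(j)}$. Finally, \eqref{Var} gives
\[
n^{-q/2}\sum_j\E|X^{(j)}|^q\le CK^{1-q/2}\to0,
\]
so Lyapunov's central limit theorem applies to the independent copies. \qed

\section{Appendix}
\subsection{Proof of Lemma \ref{LemComp}}
The Markov property is not preserved by weak limits in general. We therefore record iterated conditional distributions in the state, as in the theory of adapted distributions \cite{HK}.

Treat boundary data, if present, as two additional states. Let $\mathcal Y$ be the disjoint union of their ranges and the one-point compactification of $G$. Let $Y_t\in\mathcal Y$ be the matrix or the boundary datum at time $t$. Let $Q$ be the Hilbert cube, and identify the compact metrizable space $\mathcal Y\times\Prob(Q)$ with a closed subset of $Q$. For each of the given chains, define recursively
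\[
\eta_t=(Y_t,p_t)\in Q,\qquad p_t=\text{the conditional distribution of }\eta_{t-1}\text{ given }\xi_t,
\]
with $p_t$ constant at the first time. Then $\eta_t$ is a function of $\xi_t$. For continuous $f$ and $F$,
\[
\E\big(f(\eta_{t-1})F(\eta_t,\dots,\eta_u)\big)=\E\Big(F(\eta_t,\dots,\eta_u)\int f\,dp_t\Big).
\]

Pass to a subsequence along which all finite-dimensional distributions of $(\eta_t)$ converge. Both integrands above are continuous, so the identity persists. The limit process is thus Markov in reversed time, and hence Markov. The distributions of its matrices lie in $M$, so these matrices belong to $G$ and II holds.

Condition I is a bound on the correlation of functions of $\eta_t$ and $\eta_{t+r}$, and III is an inequality for $\Prob(Z)$-valued functions of the $\eta_t$. Both hold before the limit, because $\eta_t$ is a function of $\xi_t$. Both pass to the limit for continuous functions. They extend to all functions by approximation, in $L^2$ for I and in probability for III. \qed

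\subsection{Proof of Lemma \ref{LemF}}
Suppose that a Zariski dense group $\Gamma$ preserves a probability measure on one of the Grassmannians which make up $Z$. Embed this Grassmannian in a projective space by the Pl\"ucker map. Among the linear subspaces of positive measure take those of least dimension, and among these take those of greatest measure. They form a non-empty finite set. This set is preserved by $\Gamma$, and therefore by $G$. Since $G$ is connected, each member $U$ of the set is $G$-invariant.

The restriction of the measure to $\mathbf P(U)$ gives no mass to proper subspaces. By \eqref{Tyler}, $\Gamma$ preserves a Euclidean structure on $U$ up to scalars. This is an algebraic condition, so $G$ does the same. Since $G$ is connected, simple and non-compact, it acts trivially on $\mathbf P(U)$. But $\mathbf P(U)$ meets the Grassmannian, so the Lie algebra of $G$ has a proper non-zero ideal. This is impossible. \qed

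\end{document}
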